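# EXACT REDUCTION OF CLASSICAL 3D SPIN GLASSES TO 1D SPIN CHAINS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study a classical 3D spin glass layer of finite width with nearest-neighbor Heisenberg interactions. Minimizing the energy over the environment of a chain that crosses the layer gives a Hamiltonian for the chain alone. We determine all Hamiltonians that arise in this way. Up to a constant, they are exactly the rotation-invariant, semialgebraic, semiconcave functions of the chain spins. The equivalence has no error term, uses finitely many finite couplings and needs no ergodic hypothesis. It holds for spins with any number $r\ge2$ of components. Consequently, every nonempty compact invariant semialgebraic set is the ground state set of a chain, and the exact ground state energy problem for a layer of width two is complete for the existential theory of the reals. At each positive temperature, the reduced Hamiltonians are dense among continuous invariant functions. For Gaussian or symmetric Lévy couplings, each such function is approximated by a positive fraction of the chains in almost every sample.

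**keywords:** spin-glass Hamiltonian, spin chain, ground state, universality, semialgebraic function, partition function.

## I. Introduction

Spin glasses are standard models of disorder and frustration in magnetism, optimization and many other fields [1]. Since 3D systems are hard to compute, it is natural to ask how much of their behavior can be expressed through 1D chains.

Gevorkyan, Abajyan and Ayryan [2] proposed to represent a 3D Heisenberg layer by an ensemble of chains. Their theorem assumes ergodicity and rests on two propositions. The direct one constructs an admissible chain in a given environment, and the reverse one surrounds a given chain by an environment that makes it admissible. Admissibility there means a local energy minimum for one spin at a time. It does not certify a ground state, and the environment does not respond to changes of the chain.

Other work on representing one spin system by another is of two types. The first concerns Hamiltonians. De las Cuevas and Cubitt [3] proved that the 2D Ising model with fields simulates every classical spin model; see [4] for further developments. Their simulation is exact for discrete targets and approximate for continuous ones. They suggested that natural continuous models would typically not be universal in their sense, which involves an energy cut-off. Xu et al. [5] represent continuous models by a 4D $U(1)$ gauge theory, with some couplings sent to infinity. The universality of the quantum Heisenberg model [6] is also approximate.

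The second type concerns sets of configurations. Mechanical linkages trace arbitrary compact semialgebraic sets [7], and ground states of frustrated magnets obey similar closure conditions [8]. These results prescribe where an energy vanishes, but not its values elsewhere. On the computational side, estimating the classical Heisenberg ground state energy on general graphs is NP-complete [9].

In this paper we solve the direct and reverse problems for the whole energy function of the chain, with the environment at its global minimum. To our knowledge this is the first exact universality theorem for the Heisenberg or XY model. The proof borrows linkage arithmetic from [7] and exact augmented Lagrangians from [10]. Its main new step is to let additional spins compute the Lagrange multipliers, so that constraints of finite stiffness cause no error.

In section II the problem is formulated.

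In section III the reduction theorem is proved.

In section IV its consequences for ground states are derived.

In section V the partition function and the ensemble of chains are studied.

In section VI the results and their limits are discussed.

## II. Formulation of Problem

Fix $r\ge2$ and $n\ge2$. A spin is a point of the unit sphere $\Sigma\subset\mathbb R^r$. The Heisenberg case is $r=3$. The layer consists of the sites $(x,y,z)\in\{1,\dots,n\}\times\mathbb Z^2$, and its Hamiltonian is
$$H_J=-\sum_{\langle ij\rangle}J_{ij}\,S_i\cdot S_j ,\tag{1}$$
where finitely many nearest-neighbor couplings are nonzero. The chain $S=(S_1,\dots,S_n)$ occupies the sites $(i,0,0)$, and all other spins form its environment. The *reduced Hamiltonian* is
$$f_J(S)=\min_{\text{environment}}H_J .\tag{2}$$

A function $f:\Sigma^n\to\mathbb R$ is *invariant* if it is unchanged when one element of $O(r)$ acts on all spins. It is *semialgebraic* if its graph is a finite union of sets defined by finitely many polynomial equations and inequalities. It is *semiconcave* if there is a constant $C$ such that for each $Y\in\Sigma^n$ some $h\in\mathbb R^{rn}$ with $|h|\le C$ satisfies
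$$f(S)\le f(Y)+h\cdot(S-Y)+C|S-Y|^2\qquad\text{for all }S\in\Sigma^n.\tag{3}$$
Semiconcave functions are Lipschitz. Polynomials in the products $S_i\cdot S_j$ have all three properties. So do minima of finitely many such polynomials.

We also use finite sets of spins with no lattice positions, and four kinds of expressions in them.

- A *scalar* is a quotient $p/q$ of polynomials in the scalar products of spins, where $q$ vanishes at no configuration.
- A *vector* is a finite sum of spins multiplied by scalars.
- A *linear form* is a vector with constant coefficients.
- A *pair form* is a constant plus a linear combination of products $X\cdot Y$ of distinct spins. Its graph has an edge for each product that occurs.

A *network* on given input spins consists of finitely many additional spins and of linear forms $A_1,\dots,A_k$, called constraints. A *solution* is a configuration at which all $A_j$ vanish. The network is *solvable* if every input configuration extends to a solution. Its penalty is the pair form
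$$G=\sum_j|A_j|^2 .$$
A *copy* of a spin $X$ is a new spin $X'$ with the constraint $X'-X$.

A scalar is *null* if it equals $\sum_j\mu_j\cdot A_j$ for some vectors $\mu_j$. A vector is *null* if it is a sum of terms $\phi A_j$ and $\psi v$, where $\phi$ is a scalar, $\psi$ a null scalar and $v$ a vector. We write $\equiv$ when a difference is null. Any product with a null factor is null, and null expressions remain null when the network is enlarged. By compactness, null expressions are $O(\sqrt G)$ uniformly over all configurations.

## III. Exact Reduction of the 3D Spin Glass Problem to the 1D Chain Problem

**Theorem 1.** *A function $f:\Sigma^n\to\mathbb R$ equals $f_J+\mathrm{const}$ for some couplings $J$ if and only if it is invariant, semialgebraic and semiconcave. The couplings inside the chain may be prescribed arbitrarily.*

We must prove two propositions:

**a)** every reduced Hamiltonian has these three properties (the direct problem);

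**b)** every function with these properties is produced by some environment (the reverse problem).

### The direct problem

Invariance follows from (1). The Tarski–Seidenberg theorem says that a set defined from polynomial inequalities by quantifiers over real variables is semialgebraic [11]. It applies to the graph of (2).

Given $Y$, freeze an environment that is optimal for $Y$. The energy becomes a quadratic polynomial in $S$, with coefficients bounded independently of $Y$. It is at least $f_J$ everywhere and equals $f_J$ at $Y$. Its Taylor expansion gives (3). Proposition **a)** is proved.

### The reverse problem

Lemmas 1–3 express $f$ as a partial minimum of a pair form. Lemmas 4 and 5 place this pair form in the layer.

**Lemma 1.** *For every vector $v$ there are a solvable network on its spins and a linear form $w$ with $v\equiv w$.*

*Proof.* We call this linearizing $v$. To *impose* an equation means to add spins and constraints with two properties: the new constraints can be satisfied exactly when the equation holds, and the difference of its two sides becomes null. If a vector can be linearized, its vanishing can be imposed by adding its linear form as a constraint.

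For a linear form $w$ and $c>0$, the constraint $w-cN$, with a new spin $N$, imposes $|w|^2=c^2$. In particular, $|3E+4U|^2=25$ imposes $E\cdot U=0$ for two spins. A *free vector* is a form $\rho(U+V)$ with new spins $U,V$. It takes every value of length at most $2\rho$, and $\rho$ will always be chosen large enough.

*Step 1: we can impose $w\cdot E=0$ for a linear form $w$ and a spin $E$.* For $r\ge3$, impose $w=\rho(U+V)$ and $U\cdot E=V\cdot E=0$.

For $r=2$ we use Peaucellier's straight-line linkage. Put $p=E+\varepsilon w$, where $\varepsilon>0$ and $|\varepsilon w|\le1/2$ everywhere. Take free vectors $a,b$ and put $d=a-b$, $q=a+b-p$. With new spins $U,V$, impose
$$|a|^2=|b|^2=\tfrac{25}{16},\qquad |a-p|^2=|b-p|^2=\tfrac9{16},\qquad d=2U+V,\qquad |2q-E|^2=1 .$$

Suppose $w\cdot E=0$. Then $p\cdot E=1$ and $1\le|p|^2\le5/4$. The two circles in the first conditions meet at two points, whose distance lies in $[1,3/2]$. Choose these points as $a,b$. Then $d$ has the form $2U+V$, and $q=p/|p|^2$ satisfies the last condition.

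Conversely, the constraints give $d\cdot p\equiv d\cdot q\equiv0$, $p\cdot q\equiv1$ and $|q|^2\equiv q\cdot E$. In the plane, the $3\times3$ matrix of products of $(d,p,q)$ with $(d,q,E)$ has zero determinant. Expanding it gives
$$0\equiv|d|^2\bigl(q\cdot E-|q|^2\,p\cdot E\bigr)\equiv-\varepsilon|d|^2|q|^2\,w\cdot E .$$
The factor $|d|^2|q|^2$ is positive on solutions, so $|d|^2|q|^2+G$ vanishes nowhere. Since $G$ is null, division by this sum gives $w\cdot E\equiv0$.

*Step 2: we can linearize $(w\cdot E)E$.* Put $E_1=E$, and add spins $E_2,\dots,E_r$ and a free vector $u$. Impose pairwise orthogonality of the $E_j$, together with $(u-w)\cdot E_1=0$ and $u\cdot E_j=0$ for $j\ge2$. These conditions can always be met.

The vector $v=u-(w\cdot E)E$ satisfies $v\cdot E_j\equiv0$ for all $j$. Let $\gamma$ be the Gram matrix of the $E_j$. Cramer's rule gives the identity
$$(\det\gamma)\,v=\sum_{i,j}(\operatorname{adj}\gamma)_{ij}(v\cdot E_j)E_i .$$
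Since $\det\gamma\equiv1$, we obtain $v\equiv0$.

*Step 3: we can linearize $(X\cdot Y)Z$ for any three spins.* Add a spin $N$ and use Step 2 to impose $Z=Y-2(Y\cdot N)N$. This can always be met, because some reflection takes $Y$ to $Z$. Let $u$ be a linear form with $u\equiv(X\cdot Y)Y$. Then $(X\cdot Y)Z\equiv u-2(u\cdot N)N$, and Step 2 applies again.

By linearity and induction on the degree, every vector with polynomial coefficients can now be linearized. A general vector is $v_0/q$, with $v_0$ of this kind and $q$ a nowhere vanishing polynomial. Take a free vector $u$ and impose $qu=v_0$. Then $u\equiv v_0/q$. ∎

Linearization leaves an error $O(\sqrt G)$, which no finite multiple of $G$ need dominate. The next lemma reduces the error to $O(G)$. We use the following identity for spins $X,X'$ and a vector $b$:
$$(X'-X)\cdot b=(X'-X)\cdot\bigl(b-(b\cdot X)X\bigr)-\tfrac12(b\cdot X)|X'-X|^2 .\tag{4}$$
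Its right side is $O(G)$ whenever $X'\equiv X$ and $b\equiv(b\cdot X)X$.

**Lemma 2.** *For every scalar $P$ there are a solvable network on its spins, a pair form $L$ and a constant $C$ such that*
$$|L-P|\le CG .\tag{5}$$
*The graph of $L$ is bipartite, with all inputs on one side. The minimum of the pair form $L+CG$ over the additional spins is exactly $P$.*

*Proof.* Choose an input $X$ and linearize $PX\equiv w$. Then
$$X\cdot w-P=\sum_j\mu_j\cdot A_j$$
for some vectors $\mu_j$, where the $A_j$ are the constraints introduced so far. Enlarge the network to linearize each multiplier, $\mu_j\equiv m_j$. Replace the spins of $m_j$ by fresh copies, obtaining $m'_j$. Take also a copy $X'$ of $X$, and put
$$L=X'\cdot w-\sum_jm_j'\cdot A_j .$$
The fresh copies form one side of the graph of $L$. Moreover,
$$L-P=(X'-X)\cdot w+\sum_j(\mu_j-m'_j)\cdot A_j .$$
The first term is $O(G)$ by (4). Each remaining term is a product of two null vectors. This proves (5).

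Hence $L+CG\ge P$, with equality on solutions. Every input extends to a solution, so the minimum is $P$. ∎

If the given expression has rational coefficients, all choices in Lemmas 1 and 2 can be made rational.

**Lemma 3.** *If $f$ is invariant, semialgebraic and semiconcave, then $f(S)=\min_TP(S,T)$ for a scalar $P$ in $S$ and finitely many additional spins $T$.*

*Proof.* On $\Sigma^n$ we have $|S-Y|^2=-2Y\cdot(S-Y)$. The right side of (3) is therefore an affine function of $S$ with bounded coefficients. For large $R$ it follows that
$$f(S)=\min_{(c,h)\in\mathcal K}(c+h\cdot S),$$
where $\mathcal K$ consists of the pairs with $c^2+|h|^2\le R^2$ and $c+h\cdot S\ge f(S)$ for all $S$. This set is compact and semialgebraic.

We first write $\mathcal K$ as the projection of a compact nonsingular real algebraic set $M$; a sharper statement is in [13]. Two standard results are needed.

- A closed semialgebraic set is a finite union of sets $\{p_1\ge0,\dots,p_s\ge0\}$ [11, Theorem 2.7.2].
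- For every real algebraic set $V$ there is a proper regular map from a nonsingular real algebraic set to $V$ whose image contains all nonsingular points of $V$ [12].

Replacing $p_j\ge0$ by $p_j=\tau_j^2$ expresses $\mathcal K$ as a finite union of projections of compact algebraic sets. Resolve each of them, and repeat on the singular loci, whose dimension is smaller. Replace the resulting sets by the graphs of their maps to $\mathcal K$, and multiply by spheres to equalize dimensions. Their disjoint union, placed in parallel hyperplanes, is the required $M\subset\mathbb R^m$. Thus
$$f(S)=\min_{t\in M}F(S,t),$$
where $F(S,t)=c+h\cdot S$ and $(c,h)$ are the first coordinates of $t$.

Write $M=\{g=0\}$, where $g$ is a polynomial map whose Jacobian $D$ has rank $k=\operatorname{codim}M$ on $M$. On compact sets, $|g(t)|$ and $\operatorname{dist}(t,M)$ are then comparable. On $M$, the characteristic polynomial of $D^{\mathsf T}D$ has the form $\tau^{m-k}(a-\tau q(\tau))$ with $a\ne0$. Here $a$ and the coefficients of $q$ are polynomials in $t$. Define the Newton step
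$$\pi(t)=t-\frac{a\,q(D^{\mathsf T}D)\,D^{\mathsf T}g}{a^2+|g|^2}.$$
Its denominator vanishes nowhere. On $M$ we have $\pi(t)=t$, and the derivative of $\pi$ is the orthogonal projection onto $\ker D$. Hence $g\circ\pi$ and its derivative vanish on $M$. On a cube $[-R',R']^m$ containing $M$, Taylor's theorem gives
$$\operatorname{dist}(\pi(t),M)=O(|g(t)|^2).\tag{6}$$

It remains to restore invariance. Put $t_j=R'\,T_j\cdot T'_j$ with $2m$ new spins, so that $t$ ranges over the cube. Let $E$ be a matrix whose columns are $r$ further spins, and put
$$\Delta=E^{\mathsf T}E-I,\qquad \hat E=E(I-\Delta/2).$$
Then $\hat E^{\mathsf T}\hat E-I=-\frac34\Delta^2+\frac14\Delta^3$. The singular value decomposition gives
$$\operatorname{dist}(\hat E,O(r))=O(|\Delta|^2),\tag{7}$$
in the Frobenius norm. The expression
$$P=F(\hat E^{\mathsf T}S,\pi(t))+\lambda\bigl(|\Delta|^2+|g(t)|^2\bigr)$$
is a scalar. Let $Q\in O(r)$ and $t^*\in M$ be nearest to $\hat E$ and $\pi(t)$. For large $\lambda$, (6) and (7) give
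$$P\ge F(Q^{\mathsf T}S,t^*)\ge f(Q^{\mathsf T}S)=f(S).$$
Equality holds at $E=I$ and a minimizing $t\in M$. ∎

**Lemma 4.** *Let $\Gamma$ be a finite bipartite graph of degree at most four, with sides $0$ and $1$. Suppose it has vertices $s_1,\dots,s_n$ of degree one, with $s_i$ on side $i\bmod2$, and that its vertices are partitioned into classes. In polynomial time one can construct in the layer:*

1. *disjoint finite connected sets, one for each class;*
2. *distinct sites $o(u)$, each in the set of the class of $u$, with $o(s_i)=(i,0,0)$;*
3. *for each edge $uv$, a path of odd length from $o(u)$ to $o(v)$ whose sites belong alternately to the sets of $u$ and $v$.*

*Proof.* Join the members of each class by a path of extra edges, called wires.

*The drawing.* Put the vertices at the points $(10k,10k)$, $k\ge1$, of the $(y,z)$-plane. Each edge of $\Gamma$ leaves its endpoints along axis-parallel segments of length two, in distinct directions. Wires do the same with length one. Complete each arc by at most three axis-parallel segments in the positive quadrant, on lines used by no other segment. The edge at $s_i$ leaves upward, and we also prolong it downward to $z=0$.

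In this drawing no bend or crossing of $\Gamma$ lies on a wire, and no crossing of wires lies on an arc of $\Gamma$. Respace the used rows and columns, preserving their order, so that they are at least 20 apart and at least 20 from the axes. Make the column $y_i$ of each $s_i$ even. For every other vertex put $o(u)=(1,y_u,z_u)$, choosing its row so that $1+y_u+z_u$ has the parity of its side.

*The paths.* Lay the arcs of $\Gamma$ in the plane $x=1$. At each crossing, one strand rises to $x=2$ three steps before the crossing and returns three steps after it. The prolonged arc at $s_i$ climbs to the plane $x=i$ at $z=10$. It continues to $z=0$, turns, and runs straight to $(i,0,0)$. All paths have odd length, by the parity of their endpoints. Assign the sites of each path alternately to its two endpoints.

*The rails.* Run two parallel paths at distance one on the left and right of each path, following its changes of plane. Seen from the endpoint $u$ of an edge $uv$, the right rail is assigned to $u$ and the left rail to $v$. This rule is the same from both ends.

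At $o(u)$, start the left rail beside the first site after $o(u)$ and the right rail beside the second. The rails of up to four paths at $o(u)$ are then disjoint. At a chain site, start the right rail beside the chain site itself.

Every interior path site is adjacent to its owner's rail, except possibly a corner, which touches only the outer rail. The corner $(i,y_i,0)$ and its outer rail both belong to $s_i$, because $y_i$ is even. All other turns in the $(y,z)$-directions occur in $x=1$. When necessary, join such a corner to its inner rail through three sites of $x=2$.

*The connections.* Assign to $u$ the $5\times5$ square in $x=2$ centered over its point in the drawing. This square touches every rail of $u$. It also touches $o(u)$ unless $o(u)$ is a chain site. The sites assigned to $u$ are now connected.

Lay the wires in $x=2$ between these squares. At each crossing of wires, one strand dips to $x=1$ for three sites. The spacing and the properties of the drawing keep the sets of different classes disjoint. ∎

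**Lemma 5.** *Let $H$ be a pair form in $S_1,\dots,S_n$ and further spins. These spins can be placed at marked sites of the layer, with $S_i$ at $(i,0,0)$, so that for some $J$*
$$\min_{\text{unmarked spins}}H_J=H+\mathrm{const}.$$
*The bonds inside the chain are not used. If $H$ has rational coefficients, then $J$ and the constant are rational and computable in polynomial time.*

*Proof.* Regard all spins of $H$ as inputs. Steps 1–3 maintain a solvable network and a pair form $L$ with $|L-H|\le CG$.

*Step 1: two sides.* Put $S_i$ on side $i\bmod2$ and the other inputs on arbitrary sides. Replace every product of two spins on the same side by its form from Lemma 2, using a separate network each time. The resulting $L$ is bipartite.

*Step 2: bounded degree.* Treat in turn each spin $X$ that occurs in $L$ after Step 1. Let its current terms be $X\cdot\sum_{k=1}^da_kT_k$, and put $\rho=\sum_k|a_k|$. Add copies $X_1,\dots,X_d$ of $X$ and new spins $U_1,\dots,U_d$. With $U_0=0$, put
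$$b_k=\rho^{-1}a_kT_k+U_{k-1}-U_k,$$
and impose $b_k=(b_k\cdot X)X$. This is solvable: the component of $U_k$ orthogonal to $X$ must equal that of $\rho^{-1}\sum_{j\le k}a_jT_j$, whose length is at most one.

Replace the terms of $X$ by
$$\rho\Bigl(X\cdot U_d+\sum_kX_k\cdot b_k\Bigr).$$
The change equals $\rho\sum_k(X_k-X)\cdot b_k$, which is $O(G)$ by (4). The graph remains bipartite. The degree of $X$ becomes one, the new spins have degree at most three, and other degrees do not change.

*Step 3: short constraints.* Replace each constraint $A=\sum_{j=1}^da_jT_j$ by the constraints $B_j=u_{j-1}+a_jT_j-u_j$. Here $u_0=u_d=0$, and the other $u_j$ are free vectors. The network remains solvable, and $|A|^2\le d\sum_j|B_j|^2$. Each constraint now involves at most five spins.

*Step 4: the penalty.* For each constraint $B=\sum_ia_iY_i$, take two fresh duplicates $Y_i',Y_i''$ of each of its spins. Let $B',B''$ be the same form in these duplicates, and put
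$$Q_B=\sum_ia_i^2+\sum_{i\ne j}a_ia_j\,Y'_i\cdot Y''_j=B'\cdot B''+\tfrac12\sum_ia_i^2|Y_i'-Y_i''|^2 .$$
The graph of $Q_B$ is bipartite, of degree at most four. Expanding $|B'+B''-B|^2\ge0$ gives
$$2Q_B\ge|B|^2-|B'-B|^2-|B''-B|^2 .$$
Therefore $K=L+2C\sum_BQ_B$ satisfies
$$K\ge H-C'\mathcal D,\tag{8}$$
where $\mathcal D$ is the sum of squared differences between duplicates and their originals. Every input extends to a configuration with $\mathcal D=0$ and $K=H$.

*Step 5: the lattice.* Apply Lemma 4 to the graph of $K$. A class consists of a spin and its duplicates from Step 4. If a chain spin has degree zero, first give it a new neighbor with coefficient zero. Identify each spin $X_u$ with the spin at $o(u)$.

For an edge $uv$ with path $z_0,\dots,z_\ell$, write $S_{z_k}=X_u+\delta_k$ for even $k$ and $S_{z_k}=X_v+\delta_k$ for odd $k$. Then $\delta_0=\delta_\ell=0$, and
$$\sum_{k=0}^{\ell-1}(-1)^kS_{z_k}\cdot S_{z_{k+1}}=X_u\cdot X_v+\sum_{k=0}^{\ell-1}(-1)^k\delta_k\cdot\delta_{k+1}.\tag{9}$$
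Indeed, $\ell$ is odd, and the terms linear in each interior $\delta_k$ cancel.

Let $W$ be the sum of $|S_i-S_j|^2$ over the bonds inside the connected sets. If these sets have $N$ sites in total, any two spins in one set have squared difference at most $NW$. Hence $\mathcal D$ and the last sum in (9) are $O(W)$.

Replace each product in $K$ by the left side of (9), and add $\lambda W$. Up to a constant, the result has the form (1). For large $\lambda$ it is at least $H$, by (8). Equality is attained by taking a configuration with $\mathcal D=0$ and $K=H$ and making the spins constant on each set. The chain sites lie in different sets and no path uses a chain bond, so these bonds have zero coupling.

Finally, Steps 1 and 2 use only fixed rational networks, for $X\cdot Y$ and $(T\cdot X)X$. All other constants are given by the explicit inequalities above. The number of sites and the bit lengths of the couplings are therefore polynomial. ∎

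By Lemmas 3 and 2, $f$ is a partial minimum of a pair form. By Lemma 5, it equals $f_J+\mathrm{const}$. To prescribe the chain couplings, apply this construction to $f+\sum_iJ_{i\,i+1}S_i\cdot S_{i+1}$ and then insert the chain bonds. Proposition **b)** holds, and the theorem is proved.

## IV. Results for Ground States

The first consequence replaces the single-spin conditions in the reverse problem of [2] by global minimality, for a whole set of configurations.

**Corollary 1.** *A nonempty set $\mathcal G\subset\Sigma^n$ is the set of restrictions to the chain of the ground states of some $H_J$ if and only if it is compact, invariant and semialgebraic. In particular, every chain configuration, with any prescribed chain couplings, is the unique such restriction up to $O(r)$ in a suitable environment.*

*Proof.* The restrictions are the minimizers of $f_J$, which gives necessity. Conversely, $\operatorname{dist}(S,\mathcal G)^2$ is invariant and semialgebraic. It is semiconcave, being a minimum of quadratic polynomials with bounded coefficients. Apply Theorem 1. ∎

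For interactions of fixed types, such as biquadratic or ring exchange, the construction is efficient and needs only two lattice planes.

**Corollary 2.** *Fix a finite list of scalars with rational coefficients. Let $P$ be a rational linear combination of such scalars, each applied to some of $m\ge2$ spins. In polynomial time one can compute rational couplings in the layer of width two, together with $m$ marked sites, such that minimizing over the unmarked spins gives exactly $P$ plus a known rational constant.*

*Proof.* For a term with weight $c$, use $cL+|c|CG$ from its fixed network in Lemma 2. Add these pair forms, with disjoint additional spins, and apply Lemma 5 with $n=2$. ∎

The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains NP.

**Corollary 3.** *For each $r\ge2$, deciding whether a layer of width two with rational couplings has ground state energy at most a given rational number is $\exists\mathbb R$-complete.*

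*Proof.* Membership is immediate. It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $\xi=1$, $\xi+\eta=\zeta$ and $\xi\eta=1$ has a solution with all variables in $[1/2,2]$ [14]. Represent each variable as $(5+3\,T\cdot T')/4$, using its own two spins. The sum of squared residuals is nonnegative, and its minimum is zero exactly when the system is solvable. Apply Corollary 2. ∎

Thus the exact problem is not in NP unless $\mathrm{NP}=\exists\mathbb R$. The problem with inverse-polynomial precision, studied in [9], does lie in NP.

**Corollary 4.** *Every real algebraic number differs by a rational number from the ground state energy of a layer of width two with rational couplings.*

*Proof.* Let $g$ be the minimal polynomial of $\alpha$, and choose $b\in\mathbb Q[t]$ with $b(\alpha)g'(\alpha)=1$. Take a closed rational interval around $\alpha$ containing no other root of $g$. The polynomial $t-b(t)g(t)-\alpha$ vanishes to second order at $\alpha$, so it is $O(g^2)$ on this interval. For large rational $\lambda$, the minimum of $t-bg+\lambda g^2$ on the interval is therefore $\alpha$. Parametrize the interval by an affine function of $T\cdot T'$, and apply Lemmas 2 and 5. ∎

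The single-site recurrences of [2] are solvable by radicals. By Corollary 4, the true ground state energy in general is not.

## V. Partition Function

At inverse temperature $0<\beta<\infty$, the reduced Hamiltonian is
$$f_{J,\beta}(S)=-\frac1\beta\ln\int e^{-\beta H_J}\,d(\text{environment}),$$
with the uniform probability measure on each sphere. The chain has Gibbs density proportional to $e^{-\beta f_{J,\beta}}$, and the partition function of the layer is the integral of this expression over the chain. We put $f_{J,\infty}=f_J$ and $\operatorname{osc}\phi=\max\phi-\min\phi$.

Thermal fluctuations of the additional spins prevent a direct use of Theorem 1, so a separate argument is needed.

**Theorem 2.** *Let $0<\beta\le\infty$. For every continuous invariant $f$ and every $\varepsilon>0$ there are couplings $J$ with $\operatorname{osc}(f_{J,\beta}-f)<\varepsilon$.*

*Proof.* Scalar products separate the orbits of $O(r)$. By the Stone–Weierstrass theorem, it suffices to treat polynomials in them. For $\beta=\infty$, Theorem 1 applies. Otherwise we rescale to $\beta=1$.

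For each finite set of visible spins, let $\mathcal C$ be the uniform closure of the functions $\ln\int e^{L}\,dT$. Here $L$ is any pair form in the visible spins and in additional spins $T$. These classes are closed under addition and under the operation $\phi\mapsto\ln\int e^\phi\,dT$. Put
$$\mathcal P=\{\phi:\ t\phi\in\mathcal C\text{ for all }t>0\},\qquad\mathcal L=\mathcal P\cap(-\mathcal P).$$
Then $\mathcal P$ is a convex cone, and $\mathcal L$ is a linear space containing the pair forms. If $\mathcal C$ contains functions $\delta\phi+o(\delta)$ as $\delta\downarrow0$, with uniform error, then $\phi\in\mathcal P$. To see this, add $\lfloor t/\delta\rfloor$ such functions.

*Degree two.* Give two additional spins the weight $e^{\kappa T\cdot T'}$, and write $\langle\cdot\rangle$ for their average. For linear forms $a,b$ in the visible spins, put
$$\xi=\tfrac12a\cdot(T+T')+\tfrac12b\cdot(T-T'),\qquad s=\tfrac12(1-T\cdot T').$$
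The odd cumulants of $\xi$ vanish, and its variance is a pair form. Subtracting the quadratic term from $\ln\langle e^{\eta\xi}\rangle$ and letting $\eta\to0$ shows that the fourth cumulant $c_4(a,b)$ lies in $\mathcal P$.

Given $s$, the vectors $(T+T')/2$ and $(T-T')/2$ have squared lengths $1-s$ and $s$. Their directions form a uniform orthonormal pair. Consequently
$$\frac{c_4}{3}=\nu(1-s)|a|^4+\nu(s)|b|^4+2\langle s(1-s)\rangle\frac{(r+1)|a|^2|b|^2-2(a\cdot b)^2}{(r-1)r(r+2)}-\frac{2\langle s\rangle\langle1-s\rangle}{r^2}|a|^2|b|^2,\tag{10}$$
where
$$\nu(t)=\frac{\langle t^2\rangle}{r(r+2)}-\frac{\langle t\rangle^2}{r^2}.$$

The density of $s$ is proportional to $e^{-2\kappa s}(s(1-s))^{(r-3)/2}$. As $\kappa\to\infty$, we have $\langle s\rangle\to0$ and
$$\frac{\langle s^2\rangle}{\langle s\rangle^2}\longrightarrow\frac{r+1}{r-1}>\frac{r+2}{r}.$$
Thus $\nu(s)>0>\nu(1-s)$ for large $\kappa$. Taking $a=0$ and then $b=0$ in (10) gives $|w|^4\in\mathcal L$ for every linear form $w$. Polarization gives $|a|^2|b|^2+2(a\cdot b)^2\in\mathcal L$. Modulo $\mathcal L$, the right side of (10) is therefore
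$$2\left(\frac{\langle s(1-s)\rangle}{r(r-1)}-\frac{\langle s\rangle\langle1-s\rangle}{r^2}\right)|a|^2|b|^2 .$$
The coefficient is positive for large $\kappa$, so $|a|^2|b|^2\in\mathcal P$. Taking $a=X\pm Y$ and $b=Z+Z'$ gives $(X\cdot Y)(Z\cdot Z')\in\mathcal L$.

*Higher degrees.* Suppose that all monomials of degree at most $k$ in scalar products lie in $\mathcal L$, where $k\ge2$. Let $v$ be a vector with polynomial coefficients of degree at most $k-1$. For a new spin $T$ we have $v\cdot T\in\mathcal L$ and
$$\ln\int e^{\eta v\cdot T}dT=\frac{\eta^2|v|^2}{2r}+O(\eta^4).$$
Hence $|v|^2\in\mathcal P$. For a monomial $m=x_1\cdots x_j$ with $j\le k-1$ and $x_i=X_i\cdot Y_i$, this gives
$$1-m^2=\sum_{i=1}^j\bigl|x_1\cdots x_{i-1}(X_i-x_iY_i)\bigr|^2\in\mathcal P .$$
For two such monomials it follows that
$$\pm2mm'\,X\cdot Y=|mX\pm m'Y|^2-m^2-m'^2\in\mathcal P .$$
All monomials of degree at most $2k-1$ therefore lie in $\mathcal L$. By induction, $\mathcal L$ contains every polynomial, including $-f$.

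*The lattice.* Choose $L$ such that $\ln\int e^L dT$ approximates $-f$. Give each spin of $L$ its own class. Represent each interacting pair by an edge between two new vertices in the corresponding classes, and give each chain spin a new neighbor in a separate class. Lemma 4 produces disjoint connected sets such that the sets of interacting spins are adjacent.

Put each coefficient of $L$ on one bond between the corresponding sets. Put a ferromagnetic coupling $\lambda$ on a spanning tree of each set. Given the spin at the root $o(u)$, the normalizing integral of a tree is constant, by invariance. As $\lambda\to\infty$, the normalized tree measure concentrates on the constant configuration, uniformly in the root spin. Up to a constant, $-f_{J,1}$ thus converges uniformly to $\ln\int e^LdT$. ∎

We now pass to the ensemble of chains in a random sample. Let $\Lambda_\ell$ be the part of the layer with $|y|,|z|\le\ell$, with free boundary conditions. Each of its $(2\ell+1)^2$ chains has a reduced Hamiltonian, obtained by eliminating all other spins of $\Lambda_\ell$.

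**Corollary 5.** *Let the couplings be independent, with a common law that gives positive probability to every open interval, such as a Gaussian or symmetric Lévy stable law. Fix $0<\beta\le\infty$, a continuous invariant $f$ and $\varepsilon>0$. There is $p>0$ such that, almost surely for all large $\ell$, at least a fraction $p$ of the chains have reduced Hamiltonian within $\varepsilon$ of $f$ in oscillation.*

*Proof.* By Theorem 2, choose $J^*$ supported in some $\Lambda_k$ with error less than $\varepsilon/2$. Consider the event that $\sum|J_{ij}-J^*_{ij}|<\varepsilon/4$, where the sum runs over the bonds touching $\Lambda_k$. It has positive probability.

On this event, replacing those couplings by $J^*$ changes the reduced Hamiltonian by less than $\varepsilon/4$ uniformly. After the replacement, the rest of the sample contributes only a constant. The central chain therefore has the required property.

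A periodic family of well-separated translates gives independent events, and their central chains have positive density. The strong law of large numbers completes the proof. ∎

## VI. Conclusion

The Hamiltonians obtained by reducing a classical 3D spin glass layer to a chain are, up to constants, exactly the invariant semialgebraic semiconcave functions. Compared with the direct and reverse problems of [2], this statement needs no ergodic hypothesis, concerns global minima, and prescribes the energy at every chain configuration. Compared with [3, 5], it needs neither discretization nor infinite couplings. At positive temperature every continuous invariant Hamiltonian is obtained in the limit, and approximations to each occur with positive density in typical random samples.

The couplings in Theorem 1 are designed, and many of them vanish. The size of the environment is bounded polynomially for the Hamiltonians of Corollary 2, but no bound is given for a general semialgebraic function. Corollary 5 shows which chain Hamiltonians occur under random couplings. It does not compute their distribution, and it does not justify the particular sampling procedure of [2]. Whether exact universality survives in a single lattice plane is left open.
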